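\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\etal{\emph{et~al.}}
\def\EMPH#1{\textbf{\emph{\boldmath #1}}}
\newcommand{\Gt}{G^{\triangle}}

\begin{document}

\title{A Simple Near-Optimal Distance Emulator for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{distance emulator} for a set of terminals in a graph is a weighted graph in which the terminals have the same pairwise distances. Chang, Gawrychowski, Mozes, and Weimann proved that any $k$ terminals in an $n$-vertex undirected unweighted planar graph have an emulator of size $O(\min(k^2,\sqrt{kn}\log^3 n))$ that can be built in $O(n\log^4 n)$ time.

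We give a short proof of this theorem. We choose one spanning tree of a triangulation of the graph, split its dual tree recursively, and store distances along the boundaries of the resulting regions in persistent binary trees. The proof also lowers the size to $O(\min(k^2,\sqrt{kn}\log^{3/2} n))$, with the same construction time.
\end{abstract}

\section{Introduction}

How much space do the distances among $k$ chosen vertices of an $n$-vertex planar graph $G$ require? We call the chosen vertices \EMPH{terminals} and denote their set by $T$. An especially convenient representation is a \EMPH{distance emulator}: a graph $H$, possibly directed and weighted, that contains $T$ and satisfies $d_H(s,t)=d_G(s,t)$ for all $s,t\in T$. Its size $|H|$ is its number of vertices and edges.

The complete graph on $T$ is an emulator of size $O(k^2)$. In the worst case this is essentially the best possible if $G$ is weighted~\cite{GPPR}, or if $H$ must be a minor of $G$~\cite{KNZ}. (See~\cite{LTZ} for recent work on emulators that must be planar.) For unweighted undirected $G$, the lower bound of Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR} is only $\Omega(\min(k^2,\sqrt{kn}))$ bits. Abboud, Gawrychowski, Mozes, and Weimann~\cite{AGMW} matched it up to logarithmic factors with an encoding, and Chang, Gawrychowski, Mozes, and Weimann~\cite{CGMW} converted that encoding into an emulator that can be built in near-linear time.

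Their construction, the only one we know of, has many parts. The graph is cut into nested slices, and each slice is decomposed by cycle separators. When no suitable separator exists, a second recursion eliminates a hole of the slice, and one heavy hole per slice gets special treatment. Seven types of distances are stored, most of them in emulators for rectangular or triangular unit-Monge matrices, and the weights are computed with the help of the Fakcharoenphol--Rao algorithm~\cite{FR}.

\paragraph*{Our results.}
We give a simpler proof of the main theorem of Chang \etal~\cite[Theorem~1]{CGMW}. Their statement is the following one with $\log^3 n$ in place of $\log^{3/2}n$.

\begin{theorem}
\label{T:main}
For any $k$ terminals in an $n$-vertex undirected unweighted planar graph, one can construct in $O(n\log^4 n)$ time a directed distance emulator of size $O(\min(k^2,\sqrt{kn}\log^{3/2}n))$ whose edge weights are integers between $0$ and $n$.
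\end{theorem}

As in~\cite{CGMW}, running Dijkstra's algorithm on the emulator from each terminal gives an application.

\begin{corollary}
All distances among $k$ terminals in an $n$-vertex undirected unweighted planar graph can be computed in $O(n\log^4 n+n^{1/2}k^{3/2}\log^{5/2}n)$ time.
\end{corollary}

The size bound uses only textbook facts about plane graphs. The running time uses one further tool, Klein's multiple-source shortest-path algorithm~\cite{Klein05}, which we state in Section~\ref{SS:path-time}.

\paragraph*{Techniques.}
The main new step is the choice of a spanning tree. For any parameter $w$, we find a spanning tree of a triangulation of $G$ that contains only $O(n/w)$ edges of $G$, and in which \emph{every} fundamental cycle consists of $O(1)$ paths of $G$ and $O(w)$ other edges (Lemma~\ref{L:tree}). Any fundamental cycle can then serve as a separator, so a single standard recursion handles the whole graph and holes need no attention.

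The boundary of each region in this recursion consists of $O(1)$ paths and $O(w)$ other vertices. A terminal can afford direct edges to the $O(w)$ vertices. For the paths we use the following lemma, proved in Section~\ref{S:path}, which takes the place of all the unit-Monge emulators.

\begin{lemma}
\label{L:path}
Let $R$ be an undirected unweighted plane graph with at most $n$ vertices, let $P$ be a path in $R$ with $p\ge1$ edges, and let $Z$ be a set of vertices on one face of $R$. In $O(|R|\log n)$ time one can construct a directed graph $\Gamma$ of size $O(|Z|+p\log n)$, containing $V(P)\cup Z$ and with integer weights in $[0,n]$, such that
\[
d_\Gamma(u,v)\ge d_R(u,v)\qquad\text{for all } u,v\in V(P)\cup Z,
\]
with equality whenever one of $u,v$ is on $P$ and the other is in $Z$.
\end{lemma}

Several ingredients come from earlier work. The breadth-first levels behind our tree are those of Abboud \etal~\cite{AGMW}, who build on the shifting technique of Baker~\cite{Baker}; see also~\cite{Klein08,KMS}. Also from~\cite{AGMW} is the plan of spending $\tilde O(w)$ space per terminal and $\tilde O(1)$ per boundary edge. Recursion on fundamental cycles, with extra splits that keep the number of cycles around a region bounded, is standard~\cite{LT,Thorup,KMS}. Lemma~\ref{L:path} is a graph version of an encoding by Mozes, Wallheimer, and Weimann~\cite{MWW}, who keep the distances from a moving vertex to a face in a persistent tree~\cite{DSST}.

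\section{Distance Emulators Between a Path and a Face}
\label{S:path}

In this section we prove Lemma~\ref{L:path}. Vertices of $Z$ outside the component of $P$ are left isolated, and the others lie on one face of that component. So we may assume that $R$ is connected and $Z$ is nonempty. Write $d=d_R$, and list $Z$ as $z_1,\dots,z_m$ in order of first appearance on the boundary walk of the face.

\subsection{The construction}

For an edge $xy$ of $R$, let
\[
f(v)~=~d(y,v)-d(x,v)~\in~\{-1,0,1\}.
\]
A \EMPH{break} of $xy$ is a pair $\{j,j+1\}$ with $f(z_j)\ne f(z_{j+1})$. The next lemma is a known consequence of planarity; compare~\cite{MWW,RW}.

\begin{lemma}
\label{L:breaks}
Every edge has at most four breaks.
\end{lemma}

\begin{proof}
Fix $\theta\in\{-\frac12,\frac12\}$, and color a vertex red if $f>\theta$ and blue otherwise. A step along a shortest path to $x$ lowers $d(x,\cdot)$ by one and $d(y,\cdot)$ by at most one, so it does not lower $f$. Hence every red vertex has a red path to $x$. Likewise every blue vertex has a blue path to $y$.

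Suppose the color changes three times along $z_1,\dots,z_m$. Then four of these vertices alternate in color around the face. A red path between the two red ones, closed up by a curve through the face, separates the two blue ones, which is impossible. So the color changes at most twice for each $\theta$. Every break is a color change for some $\theta$.
\end{proof}

\paragraph{One source.}
Fix a balanced binary tree whose leaves are $1,\dots,m$ in order, and identify each node with the interval $J$ of leaves below it. For a vertex $x$ of $P$, let
\[
\mu(x,J)~=~\min_{j\in J} d(x,z_j).
\]
The \EMPH{tree of $x$} is a copy of this binary tree, directed away from the root, in which leaf $j$ is the vertex $z_j$ and the internal nodes are new vertices. The edge from $J$ to a child $J'$ has weight $\mu(x,J')-\mu(x,J)$. We also add an edge from $x$ to the root, of weight $\mu(x,\{1,\dots,m\})$. All these weights are integers in $[0,n]$, and their sum on the way from $x$ to $z_j$ telescopes to $d(x,z_j)$.

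\paragraph{Sharing subtrees.}
We build the tree of the first vertex of $P$ in full and then move along $P$. Let $y$ be the vertex after $x$. If an interval $J$ contains no break of $xy$, then $d(y,z_j)-d(x,z_j)$ is the same for all $j\in J$, so the subtree rooted at $J$ has the same weights for $y$ as for $x$. We therefore create new nodes only for the intervals that contain a break, and reuse the subtrees of $x$ for all other intervals. By Lemma~\ref{L:breaks} this adds $O(\log n)$ vertices and edges, so the total size is $O(m+p\log n)$.

Let $\Gamma$ be the resulting graph together with a reversed copy that shares with it only the vertices of $V(P)\cup Z$. Consider a path in $\Gamma$ that meets $V(P)\cup Z$ exactly at its two ends. It leads from some $x$ down the tree of $x$ to some $z_j$, or is the reversed copy of such a path, so its length is $d(x,z_j)$. Both paths exist for every $x$ and $j$. Together with the triangle inequality, this gives the distances claimed in Lemma~\ref{L:path}.

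\subsection{Time analysis}
\label{SS:path-time}

The first tree needs one breadth-first search. Each later tree takes $O(\log n)$ time, given the breaks of $xy$ and the values of $f$ between them. Indeed, we descend the tree of $x$ through the intervals that contain a break, and add up weights to obtain $\mu(x,J)$. On reaching an interval $J$ with no break we have $\mu(y,J)=\mu(x,J)+f(z_j)$ for any $j\in J$. The values $\mu(y,\cdot)$ of the new nodes follow by taking minima on the way back up.

To find the breaks we use multiple-source shortest paths, as is done for similar purposes in~\cite{CGMW,MWW}.

\begin{theorem}[Klein~\cite{Klein05}; see also~\cite{KM}]
\label{T:mssp}
Let $v_1,\dots,v_s$ be the boundary walk of a face in a connected plane graph of size $N$ with non-negative edge lengths. In $O(N\log N)$ time one can compute shortest-path trees rooted at $v_1,\dots,v_s$, given as the first tree and the lists of parent changes that lead from each tree to the next. Within the same time one can build a data structure that reports the distance from any $v_i$ to any vertex in $O(\log N)$ time.
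\end{theorem}

Replace every edge $xy$ of $R$ by a path $x,a,b,y$ of three unit edges, and apply Theorem~\ref{T:mssp} to the face of $Z$. In any shortest-path tree rooted at $z_j$, the parents of $(a,b)$ are
\[
(x,a)\ \text{ if } f(z_j)=1,\qquad (x,y)\ \text{ if } f(z_j)=0,\qquad (b,y)\ \text{ if } f(z_j)=-1.
\]
We replay the parent changes and read off $f(z_1)$ for all edges. At each later root $z_j$ we inspect only the edges whose subdivision vertices have changed parent since $z_{j-1}$. This finds all breaks and the values of $f$ in $O(|R|\log n)$ time, and completes the proof of Lemma~\ref{L:path}.

\section{Distance Emulators for Planar Graphs}
\label{S:planar}

We now prove Theorem~\ref{T:main}. Connected components can be treated separately, because $\sum k_i^2\le k^2$ and $\sum\sqrt{k_in_i}\le\sqrt{kn}$ when the $i$th component has $n_i$ vertices and $k_i$ terminals. So assume that $G$ is simple, connected, and embedded in the sphere, and that $k\ge2$.

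Place a new vertex in each face of $G$, and join it to every corner of that face by an edge called a \EMPH{spoke}. We identify each face with its new vertex. The resulting plane multigraph $\Gt$ has one triangular face for each side of each edge of $G$; we call these faces \EMPH{triangles}. Spokes only guide the decomposition, and are never used to measure distances.

We need two standard facts about a connected plane graph~\cite{KM}.
\begin{itemize}
\item If the faces are partitioned into two nonempty sets, each connected in the dual graph, then the edges between the two sets form a simple cycle.
\item The edges outside a spanning tree $\tau$ form a spanning tree $\tau^*$ of the dual graph. For such an edge $e$, the \emph{fundamental cycle} of $e$, which is the unique cycle in $\tau+e$, separates the faces in one component of $\tau^*-e$ from those in the other.
\end{itemize}

\paragraph{The spanning tree.}
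The following lemma is the heart of the proof.

\begin{lemma}
\label{L:tree}
For every integer $w\ge1$ one can find in $O(n)$ time a spanning tree $\tau$ of $\Gt$ such that
\begin{enumerate}
\item[(a)] $\tau$ contains $O(n/w)$ edges of $G$, and
\item[(b)] for every edge $uv$ of $\Gt$, the $u$-to-$v$ path in $\tau$ consists of $O(w)$ spokes and $O(1)$ paths of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run breadth-first search from a face $r$ of $G$, using spokes only, and call the distance from $r$ the \EMPH{level}. Faces of $G$ have even levels and vertices of $G$ have odd levels. If the two faces beside an edge of $G$ have different levels, then these levels are $\lambda-1$ and $\lambda+1$ for some $\lambda$, and both endpoints have level $\lambda$. We call such an edge a \EMPH{contour edge} of level $\lambda$. The odd positive integers fall into $w$ classes modulo $2w$. \EMPH{Mark} the levels in a class with the fewest contour edges, and let $B$ be the set of contour edges of marked levels. Then $|B|\le 3n/w$.

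Call the connected components of $(V(\Gt),B)$ \EMPH{clusters}. Each cluster lies within one level, and is a single vertex unless that level is marked. Let $\tau$ consist of a spanning tree of each cluster and, for each cluster other than $\{r\}$, one spoke from that cluster to the previous level. This is a spanning tree, and it satisfies~(a). The path in $\tau$ from any vertex to $r$ goes through the levels in decreasing order and visits one cluster in each.

To prove~(b), let $\lambda$ be the largest marked level that is smaller than the levels of both $u$ and $v$, or $\lambda=0$ if there is none. The levels of $u$ and $v$ differ by at most two, so both are at most $\lambda+2w+2$. Follow $\tau$ towards $r$ from $u$ and from $v$, and let $u'$ and $v'$ be the first vertices reached in level $\lambda$. These two paths use $O(w)$ spokes and meet $O(1)$ marked levels. We claim that $u'$ and $v'$ are in the same cluster. Given the claim, the $u$-to-$v$ path in $\tau$ lies in the union of the two paths and that cluster. It therefore has $O(w)$ spokes, and its other edges lie in $O(1)$ clusters. Each cluster spans a subtree of $\tau$ and so contributes one subpath, which proves~(b).

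The claim is trivial if $\lambda=0$. Otherwise call a face of $G$ \emph{deep} if its level is greater than $\lambda$, and \emph{shallow} if it is smaller. All faces around a vertex of level greater than $\lambda$ are deep, and all faces around a vertex of level less than $\lambda$ are shallow. The faces around any one vertex are connected in the dual graph $G^*$, so we obtain two conclusions:
\begin{itemize}
\item The shallow faces are connected in $G^*$, by following breadth-first paths to $r$.
\item The vertices $u'$ and $v'$ are incident to faces in the same connected component $K$ of the deep faces in $G^*$, because all inner vertices of the walk $u',\dots,u,v,\dots,v'$ have level greater than $\lambda$.
\end{itemize}
As $G^*$ is connected, every other component of the deep faces is adjacent to a shallow face. Hence the complement of $K$ is connected too, and the edges between $K$ and its complement form a simple cycle $C$ in $G$. Each edge of $C$ lies between a deep and a shallow face, so it belongs to $B$. Finally, each of $u'$ and $v'$ is incident to a face in $K$ and to a shallow face, namely its breadth-first parent. Thus both lie on $C$, and the claim follows.
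\end{proof}

From now on let $\tau$ be the tree of Lemma~\ref{L:tree} for
\[
w~=~\Big\lceil\sqrt{(n\log n)/k}\,\Big\rceil .
\]

\paragraph{Regions.}
The nodes of the dual tree $\tau^*$ are the triangles, and they have degree at most three. Assign each terminal $t$ to the triangle on the left of some edge of $G$ directed out of $t$. No triangle receives two terminals.

A \EMPH{region} $R$ is a subtree of $\tau^*$. We also write $R$ for the plane subgraph of $G$ formed by the edges of $G$ on its triangles, and $d_R$ for distances in this subgraph, which may be disconnected. The \EMPH{terminals of $R$} are those assigned to its triangles, and $k_R$ is their number. The \EMPH{exits} of $R$ are the edges of $\tau^*$ with exactly one end in $R$.

We split regions recursively, starting with all of $\tau^*$. A region with $k_R\le1$ is a leaf. Any other region is split into two children by deleting one edge of the subtree, as follows.
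\begin{itemize}
\item If $R$ has at most three exits, we leave at most $3k_R/4$ terminals in each child. To do so, take a node whose removal leaves at most $k_R/2$ terminals in each component, and cut off the component with the most terminals. It has at least $\lceil (k_R-1)/3\rceil\ge k_R/4$ of them.
\item If $R$ has four exits, we leave two of them in each child, so that each child has three exits. To do so, note that the smallest subtree of $\tau^*$ containing the exits has four leaves, and hence two nodes of degree three. Cut an edge between these two nodes.
\end{itemize}
Every region of the recursion has at most four exits. The second rule is never used twice in a row, so the recursion has depth $O(\log k)$. Regions at the same depth share no triangles and no terminals. There are at most $k$ of them, because each parent has at least two terminals.

A \EMPH{boundary vertex} of $R$ is a vertex of $G$ that lies both on a triangle in $R$ and on a triangle outside $R$.

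\begin{lemma}
\label{L:boundary}
Let $R$ be a region of the recursion.
\begin{enumerate}
\item[(a)] The set of boundary vertices is the union of at most four sets $Z_i$, each lying on one face of $R$.
\item[(b)] There are $O(1)$ edge-disjoint paths in $R$, made of edges of $\tau$, that contain all but $O(w)$ of the boundary vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_i$ be the fundamental cycle of the $i$th exit, and let $D_i$ be the open disk that it bounds on the side away from $R$. Every triangle outside $R$ lies in exactly one of these disks. Call an edge of $\Gt$ a \emph{boundary edge} if exactly one of its two triangles is in $R$; equivalently, if it lies on exactly one of the cycles $C_i$. The boundary vertices are the vertices of $G$ incident to boundary edges.

Let $Z_i$ be the set of vertices of $G$ incident to boundary edges on $C_i$. The disk $D_i$ is disjoint from the graph $R$, so it is contained in one face of $R$, and $Z_i$ lies on that face. This proves~(a).

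By Lemma~\ref{L:tree}, the cycle $C_i$ consists of the exit, $O(w)$ spokes, and $O(1)$ paths that lie in both $G$ and $\tau$. Two paths in a tree intersect in a path, if at all. So deleting from these $O(1)$ paths the edges of the at most three other cycles $C_j$ leaves $O(1)$ paths; we discard any that have no edges. Take the remaining paths for all $i$. They consist of boundary edges in $G$, so they are edge-disjoint and lie in $R$. They contain all boundary edges except the exits and $O(w)$ spokes, which proves~(b).
\end{proof}

We call the paths in~(b) the \EMPH{rails} of $R$, and write $b_R$ for their total number of edges. The $O(w)$ boundary vertices on no rail are the \EMPH{hubs} of $R$.

\subsection{The construction}
\label{SS:construction}

We build a graph $H_R$ for each region $R$, from the leaves up. It is the union of the graphs of the children of $R$, if any, and of the following parts.
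\begin{enumerate}
\item \label{rail} For each rail $P$ of $R$ and each set $Z_i$, the graph $\Gamma$ of Lemma~\ref{L:path} for $R$, $P$, and $Z_i$.
\item \label{leaf} If $R$ is a leaf: edges between its terminal, if it has one, and each of its boundary vertices.
\item \label{hub} If $R$ has children: edges between each terminal of $R$ and each hub of either child.
\end{enumerate}
An edge $uv$ of type~\ref{leaf} or~\ref{hub} is added in both directions with weight $d_R(u,v)$, and is omitted if this distance is infinite. Thus all weights are integers in $[0,n]$. Let $H$ be the graph of the root region.

\paragraph{Correctness.}
Different parts share only vertices of $G$, and each part of $H_R$ is built from distances in a subgraph of $R$. Hence $d_{H_R}\ge d_R$ on vertices of $G$, and it remains to find short paths in $H_R$.

Call the terminals and the boundary vertices of a region its \EMPH{key vertices}. Suppose that $R$ has children $R_1$ and $R_2$. Every key vertex of $R$ is a key vertex of a child, and a vertex that lies in both children is a boundary vertex of both. This gives the following property.
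\begin{itemize}
\item[$(*)$] Suppose each end of a path in $R$ is a key vertex of some child. Then the path can be cut into \emph{segments}, each of which lies in one child and joins two key vertices of that child.
\end{itemize}
Indeed, assign each edge to a child that contains it, and cut wherever the assignment changes. Every cut point lies in both children. An end of the path is either a key vertex of the child containing its segment, or a key vertex of the other child, in which case it too lies in both.

\begin{lemma}
\label{L:correct}
If $u$ and $v$ are key vertices of $R$ and are not both hubs of $R$, then $d_{H_R}(u,v)=d_R(u,v)$.
\end{lemma}

\begin{proof}
We use induction from the leaves, and may assume $0<d_R(u,v)<\infty$. If neither vertex is a terminal of $R$, then both are boundary vertices and one is on a rail, so a part of type~\ref{rail} gives the distance. By symmetry we may now assume that $u$ is a terminal of $R$. If $R$ is a leaf, then $v$ is a boundary vertex and $uv$ is an edge of type~\ref{leaf}.

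Otherwise, use $(*)$ to cut a shortest $u$-to-$v$ path in $R$ at vertices $u=v_0,v_1,\dots,v_s=v$. Let $v_j$ be the last of them that is a hub of a child, with $j=0$ if there is none. If $j>0$, an edge of type~\ref{hub} leads from $u$ to $v_j$ and has weight $d_R(u,v_j)$. Every later segment ends at a vertex that is a hub of neither child. By induction, $H_{R_1}$ or $H_{R_2}$ contains a path with the same ends and no greater length. Concatenating these paths proves the lemma.
\end{proof}

The root region is all of $G$ and has no boundary vertices, and hence no hubs. By Lemma~\ref{L:correct}, $H$ is a distance emulator for $T$.

\subsection{Space analysis}

A region $R$ has $O(w+b_R)$ boundary vertices. Its $O(1)$ parts of type~\ref{rail} and its edges of type~\ref{leaf} therefore have total size $O(w+b_R\log n)$. It has $O(k_Rw)$ edges of type~\ref{hub}.

At any one depth there are at most $k$ regions, and $\sum k_R\le k$. Each edge of $G$ lies on two triangles and so in at most two of these regions, which gives $\sum b_R=O(n/w)$ by Lemma~\ref{L:tree}(a). Summing over all depths,
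\begin{equation}
\label{E:size}
|H|~=~O\Big(\big(kw+\tfrac nw\log n\big)\log k\Big)~=~O\big(\sqrt{kn}\,\log^{3/2}n\big).
\end{equation}

\subsection{Time analysis}

An ancestor test in $\tau^*$ tells which disk $D_i$ contains a given triangle. So by scanning the triangles of $R$ and their neighbors, and sorting the edges of $R$ around each vertex, we obtain the embedding of $R$, its rails and hubs, and the sets $Z_i$ with their faces. Splitting $R$ takes linear time. The parts of type~\ref{rail} are built by Lemma~\ref{L:path}, and the edges of type~\ref{leaf} by one breadth-first search. All of this takes $O(|R|\log n)$ time per region, or $O(n\log n)$ per depth.

It remains to compute the weights of type~\ref{hub}. For this we use hub-to-hub distances, which are too many to keep in the emulator but few enough to compute. For each child $R_i$ of $R$, we find the distances in $R_i$ between all pairs of its hubs. By Lemma~\ref{L:boundary}(a), this takes at most four applications of Theorem~\ref{T:mssp} to each component of $R_i$ and $O(w^2)$ queries, for a total of $O((|R|+w^2)\log n)$ time.

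Add these distances as temporary edges to $H_{R_1}\cup H_{R_2}$, and call the result $A$. For every segment in $(*)$, the graph $A$ has a path with the same ends and no greater length. This path is a temporary edge if both ends are hubs of the segment's child, and is given by Lemma~\ref{L:correct} otherwise. Also $d_A\ge d_R$ on vertices of $G$, as before. Hence $d_A=d_R$, in both directions, between the terminals of $R$ and the hubs of its children.

We run Dijkstra's algorithm on $A$ either from all these terminals or from all these hubs, whichever are fewer. This takes time
\[
O\big(\min(k_R,w)\cdot(|H_R|+w^2)\log n\big)~=~O\big((w\,|H_R|+k_Rw^2)\log n\big).
\]
The graphs $H_R$ at one depth consist of disjoint collections of parts, so their total size obeys the bound~\eqref{E:size}. Since $w\sqrt{kn}\log^{3/2}n=O(n\log^2n)$ and $kw^2=O(n\log n)$, each depth takes $O(n\log^3n)$ time. Thus $H$ is built in $O(n\log^4n)$ time.

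Finally, if $|H|\le k^2$ we output $H$. Otherwise~\eqref{E:size} gives $k^3=O(n\log^3n)$, and therefore
\[
k\,|H|~=~O\big(\sqrt{k^3n}\,\log^{3/2}n\big)~=~O(n\log^3n).
\]
In this case we run Dijkstra's algorithm on $H$ from every terminal, in $O(n\log^4n)$ total time, and output the complete directed graph on $T$ weighted by the distances found. In both cases the output has size $O(\min(k^2,\sqrt{kn}\log^{3/2}n))$. This proves Theorem~\ref{T:main}.

\end{document}
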